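\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Two-Stage 3d Freezing in Layered Superconductors:\\
Proof of a Vortex Super-Solid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the lattice phase model of a layered superconductor in a parallel
field, with screening neglected, has a vortex super-solid phase: a triangular
crystal without off-diagonal long-range order (ODLRO). It occurs at every
nonzero interlayer coupling once the ratio $\gamma$ of the in-layer stiffnesses
is small. ODLRO then sets in at a temperature of order $\gamma^{1/4}$, up to a
logarithm, while the crystal survives at least to order $1/\ln(1/\gamma)$. We
also prove that the 3d model always has ODLRO at low temperature. Using a recent
result on the planar XY model, we show that isotropic layers freeze strictly
above their Kosterlitz--Thouless point, however weakly they are coupled. The
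order of the transitions is not determined.
\end{abstract}
\maketitle

Symmetry tells us which phases a system may have, but not which ones it has.
The freezing of vortex lines is an old example. Abrikosov's lattice breaks both
translations and phase rotations. Whether a layered superconductor in a parallel
field breaks them together or one at a time has been debated since the 1990s.

Balents and Radzihovsky (BR) \cite{BR} reduced the Ginzburg--Landau theory of
this problem, without screening, to a stack of XY layers with a three-layer
coupling. We measure the phase $\theta$ from their triangular ground state
$0,0,\pi,\pi,\dots$ and put the model on the lattice $\mathbb Z^3$:
\begin{equation}
\frac FT=-\sum_{s=(x,y,z)}\big[J_x\cos\nabla_x\theta_s+v\cos\Delta_y\theta_s
+J_z\cos\nabla_z\theta_s\big],\qquad (J_x,v,J_z)=\beta\,(\gamma,g,1).
\label{model}
\end{equation}
Here $\beta=1/T$, $y$ labels the layers, the field lies along $z$, $\nabla$ is a
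forward difference, and
$\Delta_y\theta_s=\theta_{s+\hat y}-2\theta_s+\theta_{s-\hat y}$. In
Ref.~\cite{BR} the stiffness ratio $\gamma$ is proportional to the amplitude of
the layering potential. Eq.~(\ref{model}) is invariant under
$\theta\to\theta+\alpha+qy$, where $\alpha$ rotates the phase and $q$ slides the
vortices along $x$. The corresponding order parameters are
\begin{equation}
m=\lim_{\Lambda\uparrow\mathbb Z^3}\langle\cos\theta_0\rangle_\Lambda,\qquad
\rho=\lim_{\Lambda\uparrow\mathbb Z^3}
\langle\cos(\theta_{\hat y}-\theta_0)\rangle_\Lambda ,
\end{equation}
with $\theta=0$ outside the box $\Lambda$. Thus $m$ measures ODLRO, and $\rho$
is the amplitude of the triangular density wave. Following BR, we call a state
with $\rho>0$ and $m=0$ a super-solid. We write $T_s=\sup\{T:m>0\}$ and
$T_f=\sup\{T:\rho>0\}$. Both are finite, since the Gibbs state is unique at high
temperature.

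BR's mechanism for continuous freezing requires $T_s<T_f$. Only one symmetry
then breaks at $T_f$, and Landau theory allows a 3d XY transition. They took this
possibility from the defect theory of the Lifshitz model \cite{GLT}. They also
inferred ODLRO in $d>5/2$ from harmonic fluctuations, and the preemption of the
Kosterlitz--Thouless (KT) transition from a scaling dimension (see also
Ref.~\cite{KL}). Later studies of related models disagree. Ikeda argued for
first order freezing at all fields \cite{Ikeda}, while simulations by Hu and
Tachiki found an intermediate KT phase \cite{HT}. The super-solid has reappeared
as the dipole condensate of dipole-conserving bosons, treated by mean-field
theory, field theory and duality \cite{LHS,Rad}. The rigorous results we know for
such symmetries are Mermin--Wagner theorems, which forbid order \cite{FSW}.
Split transitions have been proved for a planar XY model with nematic coupling
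\cite{Plaga}, which has no dipole symmetry.

In this letter we establish the phases of Eq.~(\ref{model}) with all vortex
configurations included. Our main result is that for every $g>0$ there are
constants $c,C>0$ such that, for $0<\gamma\le1/2$,
\begin{equation}
c\left[\frac{\gamma}{\ln(1/\gamma)}\right]^{1/4}\le T_s\le C\gamma^{1/4},
\qquad T_f\ge\frac{c}{\ln(1/\gamma)} .
\label{main}
\end{equation}
{\sl The super-solid therefore exists for small $\gamma$ at any interlayer
coupling, and $T_f/T_s\to\infty$ as $\gamma\to0$.} We further prove that $T_s>0$
for all $\gamma,g>0$, and that for isotropic layers ($\gamma=1$)
\begin{align}
&T_s\le Cg^{1/4},\quad T_f\ge c\,g^{1/3} &&\text{for large } g,
\label{strong}\\
&T_f>T_{\rm KT} &&\text{for every } g>0 .
\label{weak}
\end{align}
Here $T_{\rm KT}$ is the transition temperature of one isolated layer.
Eq.~(\ref{strong}) gives a second super-solid regime. Eq.~(\ref{weak}), and
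nothing else, relies on the preprint \cite{OAI}. Below, $c$ and $C$ change from
line to line.

We use one comparison throughout. Call a weight
$\exp\sum_aK_a\cos(a\cdot\theta)$ on finitely many angles a ferromagnet if the
$a$ are integer vectors and $K_a\ge0$. Replace each term by
$K'_a\cos(a\cdot\theta+\omega_a)$, with $0\le K_a'\le K_a$ and arbitrary twists
$\omega_a$. Then for any integer vector $b$ \cite{Gin,MMP},
\begin{equation}
\big|\langle e^{ib\cdot\theta}\rangle_{K',\omega}\big|\le
\langle\cos b\cdot\theta\rangle_K .
\label{cmp}
\end{equation}
To recall the proof, write the spins of the two systems as $\phi-\phi'$ and
$\phi+\phi'$. Let $C_a$ and $S_a$ be the cosine and sine of
$a\cdot\phi+\omega_a/2$, and let primes denote the same functions of $\phi'$.
The joint weight is $\exp\sum_a[(K_a+K_a')C_aC_a'+(K_a-K_a')S_aS_a']$. The
difference $\cos b\cdot(\phi-\phi')-\cos(b\cdot(\phi+\phi')+\alpha)$ equals
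$2\sin(b\cdot\phi+\alpha/2)\sin(b\cdot\phi'+\alpha/2)$. Expanding the
exponential gives a sum of squares, for every $\alpha$.

The limit $K_a\to\infty$ {\sl pins} $a\cdot\theta$ to zero. Pinning raises
correlations, and releasing a pin or deleting a term lowers them. Hence $m$ and
$\rho$ exist and are monotone in the couplings. Suppose also that a
ferromagnetic weight is multiplied by any nonnegative function of some of the
$a\cdot\theta$. Conditioning on their values shows that correlations are at most
those with these variables pinned. In particular, $m=0$ excludes ODLRO in every
Gibbs state.

We begin with the crystal. The three-layer term spoils reflection positivity
along $y$, so we pass to a weaker model. Pair the layers, and set
$D_j=\theta_{2j+1}-\theta_{2j}$ and $E_j=\theta_{2j+2}-\theta_{2j+1}$. The
interlayer terms are $v\cos(E_j-D_j)+v\cos(D_{j+1}-E_j)$. Regard $E_j$ as an
extra angle pinned to $\theta_{2j+2}-\theta_{2j+1}$, release it, and integrate
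it out. This leaves a nearest-neighbor model on the lattice of pairs. Its bond
weights have Fourier coefficients $w(n)=I_{n_1}(J)I_{n_2}(J)$ along $x$ and $z$,
and $w(n)=I_n(v)^2$ along $y$, where $I_n$ is the modified Bessel function.

Put this model on a torus of side $N$, with $S=e^{iD}$ and
$G(s)=\langle S_0^*S_s\rangle$. We claim that in each direction $\mu$,
\begin{equation}
\hat G({\bf k})\le\frac1{\kappa_\mu\hat k_\mu^2},\qquad
\hat k^2=2-2\cos k,\qquad \kappa_\mu=\frac{J_\mu^2}{40(1+J_\mu)},
\label{IR}
\end{equation}
where $J_y=v$. The bonds are not Gaussian in $S$, so the argument of
Ref.~\cite{FSS} does not apply directly. We use a commutator sum rule instead,
in the spirit of Ref.~\cite{DLS}. An infrared bound for Villain-type bonds is
given in Ref.~\cite{Han}.

The transfer operator along $\mu$ is ${\cal T}=V^{1/2}WV^{1/2}$. Here $V$
multiplies by the weight of a slice, and $W$ is a product of one-site
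convolutions. For $\mu=y$ we first integrate out $\theta_{2j}$ at fixed $D_j$.
All $w(n)$ are positive, so the eigenvalues $\lambda_i$ are positive, and we
normalize $\sum\lambda_i^N=1$. Let
$A=N^{-1}\sum_se^{i{\bf k}_\perp\cdot s}S_s$, summed over a slice. Sum the
geometric series in
$\hat G=\sum_{t=0}^{N-1}e^{ik_\mu t}\,{\rm Tr}\,A^\dagger{\cal T}^tA{\cal T}^{N-t}$,
take the real part, and use $[A^\dagger,A]=0$. This gives
\begin{equation}
\hat G=\frac12\sum_{ij}|A_{ij}|^2
\frac{(\lambda_j^N-\lambda_i^N)(\lambda_j^2-\lambda_i^2)}
{(\lambda_j-\lambda_i)^2+\lambda_i\lambda_j\hat k_\mu^2}
\le\frac1{2\hat k_\mu^2}{\rm Tr}\,{\cal T}^N\Big(
[A^\dagger,{\cal T}^{-1}A{\cal T}]+[A,{\cal T}^{-1}A^\dagger{\cal T}]\Big),
\end{equation}
where we dropped $(\lambda_j-\lambda_i)^2$.

Now $V$ commutes with $A$, and $W^{-1}S_sW$ acts only on site $s$. It shifts the
Fourier index $n$ to a neighbor $n^+$ and multiplies by $r=w(n)/w(n^+)$. This
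factor grows only polynomially, so the traces converge. Only equal sites
contribute to the commutators. Using the symmetry $n\to-n$, we find
\begin{equation}
\hat k_\mu^2\hat G\le{\mathbb E}(r-1/r)
={\mathbb E}(r+1/r-2)+2\big(1-{\mathbb E}\,r^{-1}\big).
\end{equation}
Here $\mathbb E$ averages over the index $n$ on one bond in the Fourier
expansion of the partition function.

By Eq.~(\ref{cmp}),
${\mathbb E}\,r^{-1}=G(\hat\mu)\ge(I_1/I_0)^2$. The recurrence
$I_n-I_{n+2}=2(n+1)I_{n+1}/J$ gives $1\le I_n/I_{n+1}\le1+2(n+1)/J$ for
$n\ge0$. The second term is therefore at most $8/J$. For the first, $r=t_1t_2$
is a product of two ratios of neighboring Bessel functions, and
\[
r+1/r-2\le\tfrac12\sum_i(t_i-1/t_i)^2\le8\sum_i(|n_i|+1)^2/J^2 .
\]
Differentiating a bond weight $e^{J\cos\delta}$ twice gives
${\mathbb E}\,n_i^2=\langle J\cos\delta-J^2\sin^2\delta\rangle\le J$. The first
term is thus at most $32(1+J)/J^2$, and Eq.~(\ref{IR}) follows.

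Pinning all angles outside two distant boxes shows that
$\limsup_N\hat G(0)/N^3\le\rho^2$. For any probability distribution $P$ on
finitely many sites, Parseval's identity then gives
\begin{equation}
\rho^2\ge\limsup_N\sum_{s,s'}P_sP_{s'}G(s-s')
-3\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\,
\frac{|\hat P({\bf k})|^2}{\sum_\mu\kappa_\mu\hat k_\mu^2}.
\label{rho}
\end{equation}
First take $P$ on a single site, so that the sum equals $1$. For fixed $g$ and
$\beta\ge1$ we have $\kappa_y,\kappa_z\ge c\beta$ and
$\kappa_x\ge c\gamma^2\beta$. The integral is at most $C\ln(1/\gamma)/\beta$,
which proves the bound on $T_f$ in Eq.~(\ref{main}). For $\gamma=1$ and
$\beta\le1\le\beta g$, the integral is at most
$C(\kappa_x\kappa_y)^{-1/2}\le C(\beta^3g)^{-1/2}$. This proves the bound on
$T_f$ in Eq.~(\ref{strong}).

Next let $\gamma=1$ and $g>0$, and take $P$ uniform on $R$ consecutive sites
along $x$. The integral is $O(R^{-1}\ln R)$. Deleting the interlayer terms
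bounds $G$ below by the square of the correlation $C_2$ of a single layer, in
any finite box with free boundary. Suppose the infinite-volume limit obeys
$C_2(x)\ge cx^{-\eta}$ with $\eta<1/2$. For some $R$ and some finite box, this
lower bound makes the right side of Eq.~(\ref{rho}) positive. It is continuous
in $T$, so $\rho>0$ at slightly higher temperatures too. The hypothesis holds at
low $T$ by Ref.~\cite{FS}, which bounds $T_f$ below uniformly in $g$. The main
theorem of Ref.~\cite{OAI} states that $C_2(x)=x^{-1/4+o(1)}$ at $T_{\rm KT}$,
and Eq.~(\ref{weak}) follows.

Why can a weak $J_x$ order the crystal without ordering the phase? Call a plane
of fixed $x$ a {\sl sheet}. A sheet is a 2d smectic, in which twisting the phase
across a large region costs little at any temperature. The precise statement is
the following.

{\sl There is an absolute constant $\epsilon>0$ such that $m=0$ whenever some
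positive integers $L_y,L_z$ satisfy}
\begin{equation}
J_xL_yL_z\le\epsilon,\qquad J_zL_y/L_z\le\epsilon,\qquad vL_z/L_y^3\le\epsilon .
\label{crit}
\end{equation}
Choosing $L_y=\lceil(1+g)\beta/\epsilon\rceil$ and $L_z=L_y^2$ gives
$T_s\le C\gamma^{1/4}$. Choosing $L_z=1$ and
$L_y=\lceil(v/\epsilon)^{1/3}\rceil$ gives the bound on $T_s$ in
Eq.~(\ref{strong}). A high temperature expansion cannot prove the statement,
since $\rho$ may be positive. We remove the bonds between sheets scale by scale
instead, adapting the island construction of G\'acs \cite{Gacs}.

Use coordinates $x$ and $p=(y/L_y,z/L_z)$, with distances in the maximum norm. A
{\sl cell} is a unit square of a sheet, so cells are labeled by $\mathbb Z^3$.
Write $e^{J_x\cos}=e^{-J_x}+(e^{J_x\cos}-e^{-J_x})$, and call a bond open when
the second term is selected. Given $\theta$, bonds are open independently with
probability at most $2J_x$, and the other bonds are absent. We only raise
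$\langle\cos\theta_0\rangle$ by pinning all the $x$ bonds of each cell that has
an open one. Call such a cell {\sl tied}. It therefore suffices to treat
$J_x=0$ with a random set $A_0$ of tied cells, each present independently with
probability $2\epsilon$.

Let $r_{k+1}=r_k^{3/2}$, with $r_0$ a large absolute constant. An {\sl island}
of $A_k$ is a nonempty subset of diameter at most $r_k$ that lies farther than
$r_{k+1}/10$ from the rest of $A_k$. Its center is its first cell in
lexicographic order. To form $A_{k+1}$, delete each island unless an independent
coin at its center, of probability $r_k^{-6}$, says to keep it.

These sets thin out rapidly. By induction, the event $u\in A_k$ depends only on
variables within $r_k/4$ of $u$. If $u\in A_k$ lies in no island, some
$u'\in A_k$ has $r_k/2<|u-u'|\le r_k/2+r_{k+1}/10$, and these two events are
independent. The density of $A_k$ thus obeys
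\begin{equation}
\pi_{k+1}\le r_{k+1}^3\pi_k^2+r_k^{-6}\pi_k ,
\end{equation}
so $\pi_k\le r_k^{-10}$ for all $k$ if $2\epsilon\le r_0^{-10}$.

We claim that passing from $A_k$ to $A_{k+1}$ does not lower the average of
$\langle\cos\theta_0\rangle$, at the following price. In each sheet within $3r_k$ of
an island's center, a square of radius at most $r_k^{5/4}$ about that center is
made {\sl rigid}, meaning that $\theta$ is constant on it. Islands centered
within $r_{k+1}$ of the origin or of the exterior of $\Lambda$ are exempt, and
their ties are left in place. Ties left over from earlier stages then lie within
$2r_k$ of the origin or the exterior, away from the islands treated at stage $k$.

The squares from earlier stages do not stiffen a sheet much. Enlarge each by one
unit. Those of stage $j$ then have diameter at most $l_j=3r_j^{5/4}$, and are at
least $\tau_j=r_{j+1}/20$ apart. Let ${\cal D}_j$ be the distance in a sheet when
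travel inside squares of stages up to $j$ is free. Then
\begin{equation}
{\cal D}_j(p,p')\ge c_j|p-p'|-2l_j,\qquad
c_j=1-2\sum_{i\le j}l_i/\tau_i\ge\tfrac12 .
\label{dist}
\end{equation}
Indeed, we may assume a path visits each square of stage $j$ at most once. If it
visits $n$ of them, they split it into $n+1$ pieces. Let $\Sigma$ be the sum of
the end-to-end distances of the pieces. Then $\Sigma\ge(n-1)\tau_j$ and
$|p-p'|\le\Sigma+nl_j$. By induction the path costs at least
$c_{j-1}\Sigma-2(n+1)l_{j-1}$. Since $4l_{j-1}\le l_j$, Eq.~(\ref{dist})
follows.

Now fix an island at stage $k$ and one of its sheets, and measure $p$ from the
center. Pin $\theta$ to be constant on each ring $R-2\le|p|\le R$, for
$R=4r_k,16r_k,\dots$ up to $r_k^{5/4}$. This makes at least $\frac16\ln r_k$
annuli. No term of Eq.~(\ref{model}) jumps across a ring, and the annuli contain
no ties. By Eq.~(\ref{dist}), no chain of rigid squares joins two rings.
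Integrating over an annulus therefore gives a factor $Z(\alpha)$ that depends
only on the phase difference $\alpha\in[-\pi,\pi]$ between its rings. Its Fourier
coefficients are nonnegative, so $Z(\alpha)\le Z(0)$.

For a lower bound, take the annulus between $R$ and $4R$. Let ${\cal D}(p)$ be
the ${\cal D}_{k-1}$ distance from $p$ to the square $|p|\le R+1$. Smooth
$\min(1,{\cal D}/R)$ by convolution with a fixed bump of unit radius, and call
the result $h$. It is constant on each rigid square and zero on the inner ring.
By Eq.~(\ref{dist}) it is one on the outer ring. Its first and second
derivatives in $p$ are at most $C/R$, so Eq.~(\ref{crit}) gives
\[
\sum_s\big[J_z(\nabla_zh)^2+v(\Delta_yh)^2\big]\le C\epsilon .
\]
Shift $\theta\to\theta+\alpha h$ and apply Jensen's inequality. The sine terms
average to zero by the symmetry $\theta\to-\theta$. Hence
$Z(\alpha)\ge Z_*\equiv e^{-C\epsilon}Z(0)$.

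Given $\theta$, {\sl cut} each annulus independently with probability
$Z_*/Z(\alpha)\ge e^{-C\epsilon}$. A cut annulus contributes the constant $Z_*$.
The probability that some sheet of the island has no cut is at most
\begin{equation}
(6r_k+1)(C\epsilon)^{(\ln r_k)/6}\le r_k^{-6}
\label{fail}
\end{equation}
for small $\epsilon$.

If every sheet has a cut, the ties are disconnected from the outside. The
integral over the interior of the outermost rings is then independent of their
phases. The outside sees exactly what it would see with rigid squares and no
ties. If some sheet has no cut, the extra weights depend only on phase
differences within the squares, and we pin these differences and keep the ties.
Keeping ties only raises $\langle\cos\theta_0\rangle$, so the failures may be
replaced by the independent coins. This proves the claim.

Finally, let $\Lambda$ have radius $r_{k+1}$, and run stages $0$ to $k-1$.
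Except with probability $Cr_{k+1}^3\pi_k$, all remaining ties lie within $2r_k$
of the origin or the exterior. Make the stage $k$ construction around the origin
itself. If every sheet has a cut, the inner system can be rotated freely, and
$\langle\cos\theta_0\rangle=0$. Thus $m\le Cr_k^{9/2-10}+r_k^{-6}\to0$, as
asserted.

It remains to produce ODLRO, for which we give a finite-size criterion. Consider
the sublattice with spacings $(1,L_y,L_z)$, and let $a\cdot\theta$ run over its
own differences $\nabla_x\theta$, $\Delta_y\theta$ and $\nabla_z\theta$. Assign
to each $a$ a {\sl patch}: a finite set of terms of Eq.~(\ref{model}), with free
boundary, that covers the sites of $a$. If no term lies in more than $M$
patches, divide the couplings of each patch by $M$.

{\sl If $\langle1-\cos a\cdot\theta\rangle\le\delta$ in the patch of every $a$,
then, with an absolute constant $C$,}
\begin{equation}
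m\ge1-C\delta^{1/70}.
\label{odlro}
\end{equation}
With $L_y=L_z=1$ and one term per patch, this gives $T_s>0$ for all
$\gamma,g>0$.

To prove Eq.~(\ref{odlro}), give each patch its own copy of the spins, pinned to
the sublattice only at the sites of $a$. This lowers $m$. By the symmetry
$\theta\to\theta+\alpha+qy$, integrating over a patch leaves a weight
$w_a(a\cdot\theta)$, where $w_a$ is the probability density of $a\cdot\theta$ in
that patch. Twisting one pin replaces it by $w_a(a\cdot\theta+\omega_a)$, so
Eq.~(\ref{cmp}) still applies. We now work on the sublattice, with $\theta=0$
outside $\Lambda$, and write ${\bf d}=(\nabla_x,\Delta_y,\nabla_z)$.

Draw independent $\xi_a\in(-\pi,\pi)$ from $w_a$ for the terms touching
$\Lambda$, and set the others to zero. Suppose a function $X(\xi)$ changes by
$\theta_0$ modulo $2\pi$ under $\xi\to\xi+{\bf d}\theta$. Conditioned on its
class modulo such shifts, $\xi$ follows a twisted Gibbs law. Eq.~(\ref{cmp})
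therefore gives
\begin{equation}
\langle\cos\theta_0\rangle_\Lambda\ge|{\mathbb E}\,e^{iX}|
\ge1-\tfrac12{\mathbb E}X^2 .
\label{nish}
\end{equation}
This is the Nishimori-line argument of Garban and Spencer \cite{GS}, which
builds on Ref.~\cite{Abbe}. Their $X$ comes from an average over paths, but in
Eq.~(\ref{model}) no path carries a single charge between layers. We construct
$X$ by minimum-weight error correction, as in the toric code \cite{DKLP}.

We need two facts about finitely supported integer vector fields. First, if
${\bf d}\times n=0$, then $n={\bf d}\phi$, where the integer function $\phi$ is
the partial sum of $n_1$ along $x$ and has finite support. Second, if
${\bf d}\cdot B=0$, then $B={\bf d}\times n$, with $n$ supported in the bounding
box of $B$ and $\max|n|\le\|B\|_1$. To see this, use partial sums along $x$ to
choose $n_2,n_3$ so that the last two components of the remainder lie on one
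plane of fixed $x$. Its first component then vanishes, because its divergence is
zero. A partial sum along $z$ supplies $n_1$. This rule is odd under $B\to-B$.

Define the integer field $\nu$ by requiring every entry of
${\bf d}\times\xi+2\pi\nu$ to lie in $(-\pi,\pi)$. Then $|\nu|\le3$. Also, an
entry of $\nu$ vanishes unless it involves a {\sl bad} variable, $|\xi_a|>1/2$,
and each variable is bad with probability at most $9\delta$.

Let $\nu'$ minimize a weighted $\ell^1$ norm among finitely supported integer
fields with ${\bf d}\cdot\nu'={\bf d}\cdot\nu$. Take rationally independent
weights in $[1,2]$. The minimizer is then unique: two minimizers have entries of
equal absolute value, and their mean would be a smaller integer solution. Call
two entries adjacent if their sites are within distance $2$, and split the
combined support of $\nu$ and $\nu'$ into connected clusters. Each divergence
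equation involves only one cluster. On each cluster, therefore, $\nu-\nu'$ has
zero divergence and $\nu'$ is the minimizer for the restriction of $\nu$. Solve
${\bf d}\times n=\nu-\nu'$ cluster by cluster with the rule above, and put
\begin{equation}
X=f\cdot(\xi+2\pi n),\qquad f={\bf d}({\bf d}^\dagger{\bf d})^{-1}\delta_0,\qquad
\|f\|_2^2=\int\frac{d^3k}{(2\pi)^3}\,\frac1{\hat k_x^2+\hat k_y^4+\hat k_z^2}<\infty .
\end{equation}
The convergence of this integral is BR's condition $d>5/2$.

A shift $\xi\to\xi+{\bf d}\theta$ modulo $2\pi$ leaves
${\bf d}\times\xi+2\pi\nu$ unchanged, and hence also ${\bf d}\cdot\nu$, $\nu'$
and the curl of $\xi+2\pi n$. So $\xi+2\pi n$ changes by
${\bf d}(\theta+2\pi\phi)$ with integer $\phi$. Since $f\cdot{\bf d}\theta=\theta_0$,
$X$ transforms as required. It is odd in $\xi$, so ${\mathbb E}X=0$.

We bound its variance by the Efron--Stein inequality \cite{ES},
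${\rm Var}\,X\le\frac12\sum_a{\mathbb E}(X-\tilde X)^2$, where a tilde means that
$\xi_a$ has been resampled. Consider the combined support of
$\nu,\nu',\tilde\nu,\tilde\nu'$. At most one of its clusters contains an entry
involving $\xi_a$. Call it $\Gamma$, and let $N$ be its size. Outside $\Gamma$
we have $\nu=\tilde\nu$, and so $\nu'=\tilde\nu'$ by uniqueness. On $\Gamma$,
minimality gives $\|\nu'\|_1\le2\|\nu\|_1$, and likewise with tildes. Hence
$n-\tilde n$ is bounded by $CN$ and supported within distance $CN$ of $a$.

The same inequalities show that at least $N/14$ entries of $\Gamma$ lie in the
support of $\nu$ or $\tilde\nu$. Each variable enters at most five entries, so
$\Gamma$ involves at least $N/70$ bad variables. There are at most $C^N$ choices
of $\Gamma$ and of these variables. Size $N$ thus has probability at most
$(C\delta^{1/70})^N$. The Cauchy--Schwarz inequality and a sum over $a$ give
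\[
{\mathbb E}X^2\le C\|f\|_2^2\Big[\delta+\sum_{N\ge1}N^8(C\delta^{1/70})^N\Big].
\]
With Eq.~(\ref{nish}), this proves Eq.~(\ref{odlro}).

We now check the criterion for small $\gamma$ and fixed $g$. Fix a small number
$\zeta$, let $\beta$ be large, and set $L_y=L=\lceil\zeta\beta\rceil$ and
$L_z=L^2$. Each patch is a translate of the rectangle $|y|\le L$, $|z|\le L^2$,
taken in two adjacent sheets together with the bonds between them. We may take
$M=54$.

Consider first one sheet of a patch. For a term $K\cos\varphi$, deleting it
divides the partition function by at least $I_0(K)$. Thus
$\langle e^{-K\cos\varphi}\rangle\le1/I_0(K)$, and $|\varphi|>1$ has probability
at most $Ce^{-c\beta}$. Except with probability $CL^3e^{-c\beta}$, all the
$\nabla_z\theta$ and $\Delta_y\theta$ lie in $[-1,1]$ modulo $2\pi$. On this
good event their curl vanishes, because it is a multiple of $2\pi$ and at most
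$6$ in size. We can then write $\theta=\alpha+qy+\chi$ uniquely, with $\chi$
real, orthogonal to $1$ and $y$, and having differences in $[-1,1]$. The angles
$\alpha$ and $q$ are uniform and independent of $\chi$. The law of $\chi$ is
even and lives on a convex set. Its energy has Hessian at least $c\beta Q$,
where $Q(\chi)=\sum[(\nabla_z\chi)^2+(\Delta_y\chi)^2]$.

We also have $\max\chi^2\le CLQ(\chi)$. To see this, expand in orthonormal
cosine modes along $z$, which have $k=\pi j/(2L^2+1)$ and size at most $C/L$.
For the coefficients $u_k(y)$, put $Q_k=k^2\|u_k\|^2+\|\Delta_yu_k\|^2$, so that
$\sum_kQ_k\le CQ$. On $l$ consecutive sites, $u$ is within
$l^{3/2}\|\Delta_yu\|$ of a linear function. Hence
$\max u^2\le C(\|u\|^2/l+l^3\|\Delta_yu\|^2)$. Taking $l\sim k^{-1/2}$ gives
$\max u_k^2\le Ck^{-3/2}Q_k$, while $\max u_0^2\le CL^3Q_0$ by orthogonality.
Then Cauchy--Schwarz gives
\[
\max\chi^2\le CL^{-2}\Big(L^3+\sum_{k>0}k^{-3/2}\Big)Q\le CLQ .
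\]
The Brascamp--Lieb inequality \cite{BL} bounds the covariance by the inverse of
a lower bound on the Hessian. So $\langle\chi_s^2\rangle\le CL/\beta\le C\zeta$
on the good event. The sublattice differences along $y$ and $z$ do not involve
$\alpha$ or $q$, so they satisfy the criterion with $\delta=C\zeta$. Restoring
the $x$ bonds only helps.

For the difference along $x$, let $U=\sum_s(1-\cos\nabla_x\theta_s)$, summed
over the ${\cal N}\sim L^3$ bonds of the patch, whose coupling is
$J'=\gamma\beta/M$. Since $\langle U\rangle$ decreases with $J'$, we have
$J'\langle U\rangle_{J'}\le-\ln\langle e^{-J'U}\rangle_0$. Restrict the last
average to the event that both sheets are good, with
$|\alpha-\alpha'|\le\sqrt\zeta$ and $|q-q'|\le\sqrt\zeta/L$. This event has
probability at least $c/\beta$, and on it the mean of $U$ is at most
$C{\cal N}\zeta$. Jensen's inequality gives
\begin{equation}
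\frac{\langle U\rangle_{J'}}{\cal N}\le C\zeta+\frac{C\ln\beta}{\zeta^3\gamma\beta^4}.
\end{equation}
Some bond does at least as well as this average, and we place the patch so that
this bond is $a$. Now fix $\zeta$ small, and take
$\beta=C_1[\gamma^{-1}\ln(1/\gamma)]^{1/4}$ with $C_1$ large. Then
Eq.~(\ref{odlro}) gives $m>0$, which completes the proof of Eq.~(\ref{main}).

What does this imply for the freezing transition itself? In the regimes of
Eqs.~(\ref{main}) and (\ref{strong}), $m$ vanishes on both sides of $T_f$, and
$\rho$ becomes nonzero there. This is the premise of BR's Landau argument, which
predicts 3d XY behavior if the transition is continuous. We have not proved
continuity, which was recently listed as open even for the ordinary 3d XY model
\cite{DAL}. Our theorems concern Eq.~(\ref{model}), and so omit amplitude
fluctuations and screening. They do not decide whether $T_s<T_f$ for isotropic
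layers at weak coupling.

We close by noting that the exponent $1/4$ agrees with the harmonic estimate
$\langle\theta^2\rangle\sim T\gamma^{-1/4}$. The logarithm in our lower bound on
$T_s$ is the entropy of the relative slope $q-q'$ in one patch, which the
crystalline order should already fix. We therefore expect, without proof, that
$T_s\sim\gamma^{1/4}$, and that $T_f$ stays of order one as $\gamma\to0$.

\end{document}
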